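\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\Tb}{\overline{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\bend}{bend}
\DeclareMathOperator{\idle}{idle}
\DeclareMathOperator{\keep}{keep}
\DeclareMathOperator{\loss}{loss}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\stat}{stat}
\DeclareMathOperator{\tri}{tri}
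\DeclareMathOperator{\ev}{ev}

\title[A combinatorial $e$-expansion of $\Delta_f e_n$]{A combinatorial expansion of $\Delta_f e_n$ for arbitrary $f$,\\ and its elementary positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Delta_f$ be the Macdonald eigenoperator attached to a symmetric function $f$. The Shuffle Theorem and the Delta theorems describe $\Delta_fe_n$ combinatorially for a few special choices of $f$. We give a formula for every monomial symmetric function $f=m_\gamma$, and hence for every $f$. It is a sum of vertical-strip LLT polynomials weighted by monomials in $t$, $q$ and $q-1$. It follows that $\Delta_fe_n$ is $e$-positive after the substitution $q\mapsto q+1$ whenever $f$ is monomial positive, and in particular for all Schur functions. This establishes the $e$-positivity phenomenon of F.~Bergeron for all Delta operators applied to $e_n$, and the positivity conjectured by A.~Iraci and M.~Romero for $\Delta_{m_\gamma}e_n$. The shift is necessary, because $\Delta_{m_\gamma}e_n$ need not be Schur positive. The proof reads one vertex model in two directions, and uses the center of an affine Hecke algebra to remove all negative weights.
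\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Overview of main results}

Many symmetric functions in the theory of diagonal harmonics become $e$-positive when $q$ is replaced by $q+1$. For $\nabla e_n$ this is explained in two steps. The Shuffle Theorem writes $\nabla e_n$ as a sum of vertical-strip LLT polynomials with coefficients in $\N[q,t]$, and each of these has a positive $e$-expansion after the shift \cite{DAd20,AS22}. Every further application of this argument needs its own shuffle-type theorem. For the functions $\Delta_fe_n$ such theorems exist only for special $f$, and none is known for a general Schur function.

Our main result treats all $f$ at once. For every partition $\gamma$ and every $n\geq2$ we prove that
\begin{equation}\label{eq:main}
\Delta'_{m_\gamma}e_n=\sum_{\mathfrak c\in\mathcal C(\gamma,n)}t^{\area(\mathfrak c)}\,q^{\stat(\mathfrak c)}\,(q-1)^{\ex(\mathfrak c)}\,\G_{\mathfrak c}(\mathbf x;q).
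\end{equation}
Here $\mathcal C(\gamma,n)$ is an explicit finite set, the three statistics are nonnegative integers, and $\G_{\mathfrak c}$ is a vertical-strip LLT polynomial. Consequently,
\[
(\Delta_fe_n)(\mathbf x;q+1,t)\ \text{ is $e$-positive for every monomial positive $f$.}
\]
This includes $\Delta_{s_\gamma}\nabla^ke_n$ for all $\gamma$ and $k$. To our knowledge, \eqref{eq:main} is the first formula for a general Delta operator that keeps both parameters and has only positive terms.

The factors $q-1$ in \eqref{eq:main} cannot be avoided. The coefficient of $s_3$ in $\Delta_{m_2}e_3$ is $q+t-1$, see Example~\ref{exa:main}. So our positivity result could not have come from an LLT expansion over $\N[q,t]$, nor from a bigraded module.

The paper is organized as follows. Section~\ref{sec:background} gives the history, the definitions and the statements. Section~\ref{sec:hecke} collects facts on the action of the Hecke algebra on Laurent polynomials. In Section~\ref{sec:grids} we write $\Delta'_fe_n$ as the partition function of a vertex model with signs, and show that the columns of this model commute. Section~\ref{sec:sorting} removes the signs and proves \eqref{eq:main}. Section~\ref{sec:applications} contains consequences and open problems, and says which part of the Iraci--Romero conjecture is not proved here.

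\section{Background and main results}\label{sec:background}

\subsection{Brief history of Delta operators and $e$-positivity}

We list only the work closest to this paper.

\begin{itemize}
\item[(1999)] F.~Bergeron, A.~Garsia, M.~Haiman and G.~Tesler \cite{BGHT99} introduce the operators $\Delta_f$.

\item[(2002)] M.~Haiman \cite{Hai02} proves that $\Delta_{s_\gamma}e_n$ is Schur positive, using the Hilbert scheme of points in the plane. This gives no combinatorial rule.

\item[(2017)] F.~Bergeron \cite[Sec.~4]{Ber17} observes that many families in this area are $e$-positive after one parameter is shifted by $1$. More such conjectures follow in \cite{AP18,GHQR19,Ale21}.

\item[(2018+)] E.~Carlsson and A.~Mellit \cite{CM18} prove the Shuffle Theorem, and Mellit \cite{Mel21} treats $\nabla^ke_n$. The Delta conjecture \cite{HRW18} concerns $\Delta'_{e_k}e_n$. Its rise version is proved in \cite{DM22}, and for $\Delta_{h_l}\Delta'_{e_k}e_n$ in \cite{BHMPS23b}. For general Schur functions, the case $t=0$ is treated in \cite{HRS19}.

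\item[(2020)] M.~D'Adderio \cite{DAd20} proves that vertical-strip LLT polynomials are $e$-positive after $q\mapsto q+1$. P.~Alexandersson and R.~Sulzgruber \cite{AS22} find the expansion in terms of orientations, and apply it to $\nabla e_n$.

\item[(2024)] A.~Iraci and M.~Romero \cite{IR24} compute the $e$-expansion of a family $\Delta_{m_\gamma}\Xi e_\lambda$ at $t=1$. They conjecture that it stays positive when this parameter is shifted rather than specialized. The case $\lambda=(n)$ is $\Delta_{m_\gamma}e_n$.

\item[(2026)] The valley version of the Delta conjecture is proved in \cite{BGLQZ26}, see also \cite{II26}. Theta operators at $t=1$ are studied in \cite{HT26}, and the orientation formula is refined in \cite{AD26}.
\end{itemize}

\subsection{Symmetric functions}

Let $\Lambda$ be the ring of symmetric functions in $\mathbf x=(x_1,x_2,\dots)$ over $\Q(q,t)$. Throughout the paper
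\[
u:=q-1 .
\]
An element of $\Lambda$ is \emph{shifted $e$-positive} if its coefficients in the basis $\{e_\lambda\}$ lie in $\N[u,t]$. Let $\tilde H_\mu$ be the modified Macdonald polynomial, and let $B_\mu=\sum_{(i,j)\in\mu}q^{i-1}t^{j-1}$. The \emph{Delta operators} are defined by
\[
\Delta_f\tilde H_\mu=f[B_\mu]\,\tilde H_\mu,\qquad \Delta'_f\tilde H_\mu=f[B_\mu-1]\,\tilde H_\mu .
\]
In degree $n$ we have $\nabla=\Delta'_{e_{n-1}}$.

For a statement $P$ we let $[P]$ be $1$ if $P$ holds and $0$ otherwise. For an integer sequence $c$, we write $|c|$ for its sum, $c^+$ for its weakly decreasing rearrangement, and $\sigma_ic$ for the result of exchanging $c_i$ and $c_{i+1}$. The unit vectors are $\eps_i$, and inequalities between sequences are meant entrywise.

\subsection{Vertical-strip LLT polynomials}

Let $r\leq s$ be elements of $\Z^l$. The $i$th \emph{strip} consists of the cells $(i,c)$ with $r_i\leq c<s_i$. A \emph{coloring} $\kappa$ assigns a positive integer to each cell, so that $\kappa(i,c)<\kappa(i,c-1)$ within each strip. We put $\kappa(i,s_i)=0$ and $\kappa(i,r_i-1)=\infty$. Let $\tri(\kappa)$ count the triples $(i,j,c)$ such that $i<j$, $(j,c)$ is a cell, $r_i\leq c\leq s_i$, and
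\[
\kappa(i,c)<\kappa(j,c)<\kappa(i,c-1).
\]
Define
\[
\G_{r,s}:=\sum_\kappa q^{\tri(\kappa)}\prod_{\text{cells }(i,c)}x_{\kappa(i,c)},
\]
and put $\G_{r,s}=0$ if $r\not\leq s$. Empty strips only contribute a power of $q$:
\begin{equation}\label{eq:empty}
\text{if $r_i=s_i=c$, then deleting strip $i$ divides $\G_{r,s}$ by $q^{\#\{j>i\,:\,r_j\leq c<s_j\}}$.}
\end{equation}
If no strip is empty, then $\G_{r,s}$ is the vertical-strip LLT polynomial of \cite{AS22} divided by a power of $q$. We need this normalization, so we prove the following slight sharpening of D'Adderio's theorem in Section~\ref{sec:hecke}.

\begin{proposition}\label{prop:llt}
Every $\G_{r,s}$ is symmetric and shifted $e$-positive.
\end{proposition}

\subsection{Grids}

From now on $n\geq2$ and $m:=n-1$. Take $m$ horizontal lines, the \emph{rows}, numbered from the bottom, and $k\geq0$ vertical lines, the \emph{columns}, numbered from the left. In each column $h$ one vertex is marked as the \emph{pivot}, and $j_h$ denotes its row. Label every segment, including the outer ones, by an element of $\N$. Let $S,E,W,N$ be the labels south, east, west and north of a vertex. The vertex is
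\[
\text{\emph{straight} if }(W,N)=(E,S),\qquad\text{\emph{bent} if }(W,N)=(S,E).
\]
If all four labels agree, then a pivot counts as bent and any other vertex as straight. The labeling is a \emph{grid} if all pivots are bent and all other vertices are straight or bent. Its \emph{weight} is the product of the vertex weights. A pivot has weight $1$, and the other weights are as follows.
\begin{equation}\label{eq:weights}
\begin{array}{lccc}
\toprule
&\text{straight}&\text{bent, }S<E&\text{bent, }S>E\\
\midrule
\text{below the pivot}&q^{[S\leq E]}&u&0\\
\text{above the pivot}&q^{[S<E]}&0&-u\\
\bottomrule
\end{array}
\end{equation}
The labels on the bottom and on the top are denoted by $r=(r_1,\dots,r_k)$ and $s=(s_1,\dots,s_k)$. The \emph{type} of a grid is the vector $\beta\in\N^m$, where $\beta_j$ is the number of pivots in row $j$.

A grid $\Gamma$ is \emph{sorted} if
\begin{enumerate}[(S1)]
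\item $j_1\leq j_2\leq\dots\leq j_k$,
\item the labels on the left side decrease weakly from row $1$ to row $m$,
\item $r\leq s$,
\item all vertices above a pivot are straight, and all bent vertices below a pivot have $S<E$.
\end{enumerate}
Among the vertices below the pivots, let $\bend(\Gamma)$ count the bent ones, and let $\asc(\Gamma)$ count the straight ones with $S\leq E$. Column $h$ is \emph{idle} if $r_h=s_h$. Let $\idle(\Gamma)$ count the pairs $h<h'$ such that $h$ is idle and $r_{h'}\leq r_h<s_{h'}$.

\subsection{Histories}

Let $v,w\in\N^m$. As long as $v$ is not weakly decreasing, take the smallest $i$ with $v_i<v_{i+1}$, replace $v$ by $\sigma_iv$, and do one of the following:
\begin{itemize}
\item \emph{swap}, that is, replace $w$ by $\sigma_iw$;
\item \emph{keep} $w$ unchanged, which is allowed only if $w_i<w_{i+1}$.
\end{itemize}
A complete sequence $\eta$ of such choices is a \emph{history} of $(v,w)$. It ends in a pair $(v^+,w^\eta)$. Let $\keep(\eta)$ be the number of steps that keep $w$. Let $\loss(\eta)$ be $\keep(\eta)$ plus the number of swaps made when $w_i>w_{i+1}$.

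\subsection{An explicit expansion}

For $v\in\N^m$ put
\[
\hat v:=(1,\ v_1+1,\ \dots,\ v_{m-1}+1).
\]
Let $\mathcal C(\gamma,n)$ be the set of triples $\mathfrak c=(v,\eta,\Gamma)$, where
\begin{itemize}
\item $v\in\N^m$, and $\eta$ is a history of $(v,\hat v)$ that ends in $(v^+,w^\eta)$;
\item $\Gamma$ is a sorted grid with left labels $v^+$ and right labels $w^\eta$;
\item the nonzero entries of the type of $\Gamma$ are the parts of $\gamma$, in any order.
\end{itemize}
We will see that $v\leq\hat v$, so $(0,\hat v)$ is the area sequence of a Dyck path. With $r$ and $s$ the bottom and top labels of $\Gamma$, define
\begin{align}
\area(\mathfrak c)&:=|r|,\qquad\qquad \ex(\mathfrak c):=\bend(\Gamma)+\keep(\eta),\notag\\
\stat(\mathfrak c)&:=\asc(\Gamma)+\idle(\Gamma)-\loss(\eta)-(N_1+\dots+N_{m-1}),\notag\\
N_j&:=\#\{h:r_h\leq v_j\}-\#\{i<j:v_i=v_j\}-[v_j=0].\label{eq:Nj}
\end{align}
Finally, let $\G_{\mathfrak c}:=\G_{(-1,r^\circ),(v_m,s^\circ)}$, where $r^\circ$ and $s^\circ$ arise from $r$ and $s$ by deleting the idle columns.

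\begin{theorem}\label{thm:main}
Let $\gamma$ be a partition and let $n\geq2$. Then $\mathcal C(\gamma,n)$ is finite, $\stat(\mathfrak c)\geq0$ for all $\mathfrak c\in\mathcal C(\gamma,n)$, and identity \eqref{eq:main} holds.
\end{theorem}

\begin{corollary}\label{cor:main}
Let $f$ be a symmetric function whose monomial coefficients lie in $\N[q-1,t]$. Then $\Delta'_fe_n$ and $\Delta_fe_n$ are shifted $e$-positive for all $n\geq1$. In particular, so are $\Delta_{m_\gamma}e_n$, $\Delta_{s_\gamma}e_n$ and $\Delta'_{s_\gamma}e_n$ for every partition $\gamma$.
\end{corollary}

\begin{proof}
The case $n=1$ is trivial. For $\Delta'_f$ combine Theorem~\ref{thm:main} with Proposition~\ref{prop:llt} and $q=1+u$. Moreover $\Delta_f=\Delta'_g$ for $g[X]=f[X+1]$, and $g$ is again monomial positive.
\end{proof}

\begin{example}\label{exa:main}
Let $n=3$ and $\gamma=(2)$. One element of $\mathcal C(\gamma,n)$ has $v=(0,0)$, the empty history, and the following grid, where the pivots are drawn as dots.
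\[
\begin{array}{ccccc}
&1&&1&\\
0&\bullet&1&\bullet&1\\
&0&&1&\\
0&+&0&+&1\\
&0&&0&
\end{array}
\]
Here $\asc=\bend=N_1=1$, so the weight in \eqref{eq:main} is $u$. There are ten elements in all, and only three LLT polynomials other than $e_3$ occur:
\[
\G_1=e_{111}+u(u+3)e_{21}+u^2(u+2)e_3,\quad \G_2=e_{111}+2ue_{21}+u^2e_3,\quad \G_3=e_{21}+ue_3.
\]
The table lists each element by its pairs $(r_h,s_h)$.
\[
\begin{array}{lll@{\qquad}lll}
\toprule
v&\text{columns}&\text{term}&v&\text{columns}&\text{term}\\
\midrule
00&01,\,01&u\,\G_1&10&02,\,22&t^2\,\G_3\\
01&00,\,01&q^2\,\G_3&11&11,\,12&qt^2\,\G_3\\
01&01,\,11&q^2t\,\G_3&11&12,\,22&t^3\,\G_3\\
10&00,\,02&q\,\G_3&12&11,\,11&t^2e_3\\
10&01,\,12&t\,\G_2&12&22,\,22&t^4e_3\\
\bottomrule
\end{array}
\]
The sum of these terms is $\Delta'_{m_2}e_3=\Delta_{m_2}e_3-e_3$. Its coefficient of $s_3$ equals its coefficient of $e_{111}$, which is $u+t=q+t-1$.
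\end{example}

\section{The Hecke algebra on Laurent polynomials}\label{sec:hecke}

The material in this section is known in substance. Its use for shuffle-type theorems is due to J.~Blasiak, M.~Haiman, J.~Morse, A.~Pun and G.~Seelinger \cite{BHMPS23a}. We give proofs because our argument depends on the exact powers of $q$.

\subsection{A standard basis}

On Laurent polynomials in $z_1,\dots,z_l$ consider the Demazure--Lusztig operators
\[
T_if:=\frac{uz_{i+1}f+(z_{i+1}-qz_i)\,\sigma_if}{z_{i+1}-z_i},\qquad \Tb_i:=T_i-u=qT_i^{-1}.
\]
They satisfy the braid relations and $T_iz_iT_i=qz_{i+1}$, and $T_i$ commutes with multiplication by $\sigma_i$-invariant functions, see \cite{Lus89}. For $c\in\Z^l$ let
\[
E_c:=T_{i_1}\cdots T_{i_k}z^{c^+},
\]
where $\sigma_{i_1}\cdots\sigma_{i_k}$ is a shortest word that takes $c^+$ to $c$. Since $T_i1=q$, we have the usual rules of a parabolic Hecke module,
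\begin{equation}\label{eq:T}
\begin{split}
T_iE_c&=q^{[c_i\leq c_{i+1}]}E_{\sigma_ic}+u\,[c_i<c_{i+1}]\,E_c,\\
\Tb_iE_c&=q^{[c_i<c_{i+1}]}E_{\sigma_ic}-u\,[c_i>c_{i+1}]\,E_c .
\end{split}
\end{equation}
These are the two lines of \eqref{eq:weights}, read as maps $(S,E)\mapsto(W,N)$.

\begin{lemma}\label{lem:cone}
The $E_c$ form a basis of the Laurent polynomials, and those with $c\geq0$ form a basis of the polynomials. If $g$ is a symmetric Laurent polynomial with coefficients in $\N$, then $gE_c$ is an $\N[u]$-combination of basis elements.
\end{lemma}

\begin{proof}
By \eqref{eq:T} the $\N[u]$-span of the $E_c$ is stable under all $T_i$. If $c_i<c_{i+1}$, then
\[
z^c=T_iz^{\sigma_ic}+u\sum_{0<k<c_{i+1}-c_i}z^{c+k\eps_i-k\eps_{i+1}}.
\]
Use induction on $\sum c_i^2$, and then on the number of pairs $i<j$ with $c_i<c_j$. It shows that every monomial lies in this span, and that a monomial with nonnegative exponents needs only indices $c\geq0$. Counting dimensions in each degree gives the basis of the polynomials. Multiplying by powers of $z_1\cdots z_l$ gives the basis of the Laurent polynomials. Finally $gE_c=T_{i_1}\cdots T_{i_k}(gz^{c^+})$.
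\end{proof}

We write $E_c^*(h)$ for the coefficient of $E_c$ in $h$. Define
\[
C:=\prod_{i=1}^l\sum_{k\geq0}e_k(\mathbf x)z_i^{-k}=\sum_\nu e_\nu(\mathbf x)\,m_\nu(z^{-1})=\prod_{a\geq1}\sum_{k\geq0}x_a^k\,e_k(z^{-1}).
\]

\begin{lemma}\label{lem:llt}
For all $r,s\in\Z^l$ we have $E_r^*(CE_s)=\G_{r,s}$.
\end{lemma}

\begin{proof}
For $I\subseteq\{1,\dots,l\}$ let $\eps_I=\sum_{i\in I}\eps_i$. We claim that
\begin{equation}\label{eq:pieri}
e_k(z^{-1})E_s=\sum_{|I|=k}q^{\#\{i<j\,:\,i\notin I,\ j\in I,\ s_j=s_i+1\}}E_{s-\eps_I}.
\end{equation}
If $s$ is weakly decreasing, then all exponents vanish. Also $z^{s-\eps_I}=E_{s-\eps_I}$, because sorting $s-\eps_I$ only exchanges entries that differ by $1$, and $T_iz_i=z_{i+1}$.

Now suppose that \eqref{eq:pieri} holds for $s$, that $s_i>s_{i+1}$, and apply $T_i$. Each $E_{s-\eps_I}$ is sent to $E_{\sigma_i(s-\eps_I)}$. An extra factor $q$ appears exactly when $s_i=s_{i+1}+1$, $i\in I$ and $i+1\notin I$. This is \eqref{eq:pieri} for $\sigma_is$.

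Apply the factors of the last expression for $C$ in the order $a=1,2,\dots$. Put $\kappa(i,c)=a$ if the $a$th factor lowers entry $i$ from $c+1$ to $c$. This produces each coloring once, and the exponents in \eqref{eq:pieri} add up to $\tri(\kappa)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:llt}]
By Lemma~\ref{lem:llt}, $\G_{r,s}=\sum_\nu E_r^*\big(m_\nu(z^{-1})E_s\big)\,e_\nu(\mathbf x)$. The coefficients lie in $\N[u]$ by Lemma~\ref{lem:cone}.
\end{proof}

\subsection{Rotation}

Let $\rho:=q^{1-l}T_{l-1}\cdots T_1z_1$. The relation $T_iz_iT_i=qz_{i+1}$ gives
\begin{equation}\label{eq:zi}
z_i=\Tb_i\cdots\Tb_{l-1}\;\rho\;T_1\cdots T_{i-1}.
\end{equation}

\begin{lemma}\label{lem:rho}
For $c\in\Z$ and $d\in\Z^{l-1}$ we have $\rho E_{(c,d)}=q^{-\#\{i\,:\,d_i\leq c\}}E_{(d,c+1)}$.
\end{lemma}

\begin{proof}
Since $\rho T_{i+1}=T_i\rho$ for $1\leq i\leq l-2$, we may assume that $d$ is weakly decreasing. Let $k$ be the number of entries of $d$ that exceed $c$, and let $\lambda=(c,d)^+$. Then $E_{(c,d)}=T_1\cdots T_kz^\lambda$. Moreover $z_1T_1\cdots T_k=q^kT_1^{-1}\cdots T_k^{-1}z_{k+1}$, and $\lambda+\eps_{k+1}$ is weakly decreasing. Hence
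\[
\rho E_{(c,d)}=q^{1-l+k}\,T_{l-1}\cdots T_{k+1}z^{\lambda+\eps_{k+1}}=q^{1-l+k}E_{(d,c+1)}.\qedhere
\]
\end{proof}

\subsection{A trace formula}

Let $\CT$ denote the constant term in $z$. Define the following power series in $z_1/z_2,\dots,z_{l-1}/z_l$:
\[
K_0:=\prod_{i<j}\frac{1-z_i/z_j}{1-qz_i/z_j},\qquad
K:=K_0\cdot\frac{\prod_{i+1<j}(1-qtz_i/z_j)}{\prod_{i<j}(1-tz_i/z_j)} .
\]
The next lemma is a form of the nonsymmetric Cauchy identity of \cite{BHMPS23a}, which goes back to \cite{MN98}.

\begin{lemma}\label{lem:trace}
For every Laurent polynomial $g$ with coefficients in $\Q(q)$ we have, as power series in $t$,
\[
\CT(gK)=\sum_{r\in\N^{l-1}}t^{|r|}\,E^*_{(0,r)}\big(gE_{(r,0)}\big).
\]
\end{lemma}

\begin{proof}
Introduce variables $\xi_1,\dots,\xi_l$, and put
\[
\Pi(\xi,z):=\frac{\prod_{i<j}(1-q\xi_i/z_j)}{\prod_{i\leq j}(1-\xi_i/z_j)},\qquad P(h):=\CT\big(h\,K_0\,\Pi(\xi,z)\big).
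\]

\emph{Step 1: $P$ commutes with $T_i$.} Write $\zeta=z_i/z_{i+1}$ and $K_0=K'(1-\zeta)/(1-q\zeta)$, so that $K'$ is $\sigma_i$-invariant. Then $K_0T_ih=K'\big(uh/(1-q\zeta)+\sigma_ih\big)$. Hence $\CT(K_0h'\,T_ih)$ is symmetric in $h$ and $h'$.

It remains to see that $T_i$ acts on $\Pi$ in the same way in $z$ and in $\xi$. Up to a factor that is $\sigma_i$-invariant in each set of variables, $\Pi$ equals
\[
(1-q\xi_i/z_{i+1})(1-\xi_{i+1}/z_i)=1+\frac{q\xi_i\xi_{i+1}}{z_iz_{i+1}}-\frac{q\xi_iz_i+\xi_{i+1}z_{i+1}}{z_iz_{i+1}}.
\]
Both actions send the last numerator to $q\xi_iz_{i+1}+q\xi_{i+1}z_i+u\xi_{i+1}z_{i+1}$.

\emph{Step 2: $P(E_c)=[c\geq0]\,E_c(\xi)$.} Let $h$ be a polynomial. Taking the constant term in $z_1$ substitutes $z_1=\xi_1$. The factors of $K_0$ that contain $z_1$ then cancel the remaining factors of $\Pi$ that contain $\xi_1$. By induction $P(h)=h(\xi)$.

If $c$ has a negative entry, then $z^{c^+}$ has a negative exponent of $z_l$. Since $K_0\Pi$ contains no positive power of $z_l$, we get $P(z^{c^+})=0$. By Step 1, $P(E_c)=0$.

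\emph{Step 3: $E_{(c,d)}(0,z_2,\dots,z_l)=[c=0]\,E_d(z_2,\dots,z_l)$ if $(c,d)\geq0$.} We may assume that $d$ is weakly decreasing. Write $E_{(c,d)}=T_1\cdots T_kz^\lambda$ as in the proof of Lemma~\ref{lem:rho}. If $c>0$, then $z^\lambda$ is divisible by $z_1\cdots z_{k+1}$, and hence so is $E_{(c,d)}$.

If $c=0$, then $T_{j+1}\cdots T_kz^\lambda$ is divisible by $z_j$ for each $j\leq k$. On polynomials divisible by $z_j$, the operators $T_j$ and $\sigma_j$ give the same result at $z_j=0$. Use this for $j=1,\dots,k$ in turn.

\emph{Step 4.} Consider the operator $h\mapsto P(gh)|_{\xi_1=0}$ on polynomials in $l-1$ variables, where $h$ is a polynomial in $z_1,\dots,z_{l-1}$ and $\xi_{i+1}$ is identified with $z_i$. Take its trace, with weight $t^d$ in degree $d$. In the monomial basis the trace is
\[
\CT\big(gK_0\,\Pi((0,tz_1,\dots,tz_{l-1}),z)\big)=\CT(gK).
\]
In the basis $E_r=E_{(r,0)}$ it is the right-hand side of the lemma, by Steps 2 and 3.
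\end{proof}

\section{Reading a grid in two directions}\label{sec:grids}

\subsection{Negu\c{t} elements}

For $b\in\Z^l$ define the symmetric function
\[
D_b:=\CT(z^bKC).
\]
This is the raising operator formula for the action of a Negu\c{t} element \cite{Neg14} on $1$, see \cite[Sec.~3]{BHMPS23a}. For $\beta\in\N^m$ put
\begin{equation}\label{eq:b}
l:=|\beta|+1,\qquad i_j:=l-\beta_1-\dots-\beta_j,\qquad z^{b(\beta)}:=z_{i_0}z_{i_1}\cdots z_{i_m}.
\end{equation}
Thus $i_0=l$ and $i_m=1$.

The only result on Macdonald polynomials that we use is the following.

\begin{theorem}[{\cite[Secs.~3--4]{BHMPS23b}}]\label{thm:negut}
There are symmetric functions $F_\alpha$, indexed by $\alpha\in\N^n$, such that
\begin{enumerate}[(i)]
\item $F_{(0,\dots,0)}=e_n$, and $\Delta_{p_k}F_\alpha=\sum_{j=1}^nF_{\alpha+k\eps_j}$ for all $k\geq1$;
\item $F_\alpha$ does not depend on $\alpha_1$;
\item $F_{(1,\beta)}=D_{b(\beta)}$ for all $\beta\in\N^m$.
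\end{enumerate}
\end{theorem}

Here $F_\alpha$ is the action on $1$ of a transposed Negu\c{t} element. Part (iii) is the symmetry that exchanges the horizontal and the vertical runs of a lattice path.

By (i), if $g$ is symmetric and $g(y_1,\dots,y_n)=\sum_\alpha g_\alpha y^\alpha$, then $\Delta_ge_n=\sum_\alpha g_\alpha F_\alpha$. Take $g[X]=f[X-1]$ and use (ii) and (iii). This gives
\begin{equation}\label{eq:negut}
\Delta'_fe_n=\sum_{\beta\in\N^m}f_\beta D_{b(\beta)},\qquad\text{where}\quad f(y_1,\dots,y_m)=\sum_\beta f_\beta y^\beta .
\end{equation}

\subsection{Column matrices}

Let $T_i(c,d):=E_c^*(T_iE_d)$, as given by \eqref{eq:T}. Let $\mathcal A$ be the $\Q(q,t)$-algebra with generators $A_{r,s}$ for $r,s\in\N$, where $A_{r,s}=0$ if $r>s$. For $r,s\in\N^k$ we write $A_{r,s}:=A_{r_1,s_1}\cdots A_{r_k,s_k}$. We impose the relations
\begin{equation}\label{eq:rtt}
\sum_{d\in\N^2}T_1(r,d)\,A_{d,s}=\sum_{d\in\N^2}A_{r,d}\,T_1(d,s)\qquad(r,s\in\N^2).
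\end{equation}
These are the relations of triangular quantum matrices \cite{FRT90}.

We work with matrices over $\mathcal A$ whose rows and columns are indexed by $\N^m$. Besides $T_1,\dots,T_{m-1}$ we need the matrix
\[
\Omega(v,w):=\big[(v_2,\dots,v_m)=(w_1,\dots,w_{m-1})\big]\;t^{v_1}A_{v_1,w_m},
\]
and the \emph{column matrices}
\[
Y_j:=T_{j-1}\cdots T_1\;\Omega\;\Tb_{m-1}\cdots\Tb_j\qquad(1\leq j\leq m).
\]
Each of these matrices has finitely many nonzero entries for a given second index, so products are defined.

Compare $Y_j$ with a single column of a grid whose pivot is in row $j$. The factors $\Tb_j,\dots,\Tb_{m-1}$ are the vertices above the pivot. The factor $\Omega$ replaces the top label $s$ by the bottom label $r$, with weight $t^rA_{r,s}$. The factors $T_1,\dots,T_{j-1}$ are the vertices below the pivot. Therefore
\begin{equation}\label{eq:columns}
(Y_{j_1}\cdots Y_{j_k})(v,w)=\sum_\Gamma\operatorname{weight}(\Gamma)\,t^{|r|}A_{r,s},
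\end{equation}
where $\Gamma$ ranges over the grids with pivot rows $j_1,\dots,j_k$, left labels $v$ and right labels $w$.

\begin{lemma}\label{lem:center}
The matrices $Y_1,\dots,Y_m$ commute with each other. Every symmetric polynomial in them commutes with $T_1,\dots,T_{m-1}$.
\end{lemma}

\begin{proof}
This is Bernstein's argument for the affine Hecke algebra \cite{Lus89}. We check that it does not need $\Omega$ to be invertible. We may assume $m\geq2$.

By definition $\Omega T_i=T_{i+1}\Omega$ for $i\leq m-2$, and \eqref{eq:rtt} gives $\Omega^2T_{m-1}=T_1\Omega^2$. Also $T_iY_iT_i=qY_{i+1}$. The braid relations show that $Y_1$ commutes with $T_2,\dots,T_{m-1}$, and then that $Y_j$ commutes with $T_i$ for $i\notin\{j-1,j\}$.

Put $U=(\Tb_{m-2}\cdots\Tb_1)(\Tb_{m-1}\cdots\Tb_2)$. The braid relations give $U\Tb_1=\Tb_{m-1}U$. Hence
\[
Y_1Y_2=q\,\Omega^2U,\qquad Y_2Y_1=T_1\Omega^2U\Tb_1=\Omega^2T_{m-1}\Tb_{m-1}U=q\,\Omega^2U .
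\]
So $Y_1$ commutes with $Y_2$, and hence with every $Y_j$. For $i<j$, the matrix $Y_i$ is built from $Y_1$ and $T_1,\dots,T_{i-1}$, all of which commute with $Y_j$.

Finally, $T_iY_i=Y_{i+1}\Tb_i$ and $Y_iT_i=\Tb_iY_{i+1}$. These two relations show that $T_i$ commutes with $Y_i+Y_{i+1}$ and with $Y_iY_{i+1}$.
\end{proof}

\subsection{From rows to columns}

For $v,w\in\N^m$ and $r\in\N^k$ define
\begin{equation}\label{eq:Ngeneral}
N_j(v,w,r):=\#\{h:r_h\leq v_j\}+\sum_{i\leq j}\big([w_i\leq v_j]-[v_i\leq v_j]\big).
\end{equation}
For $w=\hat v$ this is the number $N_j$ in \eqref{eq:Nj}. Every vertex of a grid satisfies $\{S,E\}=\{W,N\}$ as multisets. So in a grid with left, right and bottom labels $v$, $w$ and $r$,
\begin{equation}\label{eq:conservation}
\text{$N_j(v,w,r)$ counts the labels directly above row $j$ that are at most $v_j$.}
\end{equation}

For $v\in\N^m$ define a linear map $\ev_v\colon\mathcal A\to\Lambda$ by
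\[
\ev_v(A_{r,s}):=q^{-N_1(v,\hat v,r)-\dots-N_{m-1}(v,\hat v,r)}\;\G_{(-1,r),(v_m,s)} .
\]
This is well defined. Indeed, $\G_{r,s}=0$ unless $r\leq s$, and the power of $q$ does not depend on the order of $r$. The relations \eqref{eq:rtt} hold for the matrix $(\G_{r,s})$ in any two adjacent positions, because this is the matrix of $C$, which commutes with every $T_i$.

\begin{proposition}\label{prop:transpose}
For every symmetric function $f$,
\[
\Delta'_fe_n=\sum_{v\in\N^m}\ev_v\big(f(Y_1,\dots,Y_m)(v,\hat v)\big).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:negut} and Lemma~\ref{lem:center} it suffices to show that
\begin{equation}\label{eq:goal}
D_{b(\beta)}=\sum_v\ev_v\big((Y_m^{\beta_m}\cdots Y_1^{\beta_1})(v,\hat v)\big).
\end{equation}
We use the notation \eqref{eq:b}. By \eqref{eq:zi},
\[
z_{i_m}\cdots z_{i_0}=(\Tb_1\cdots\Tb_{l-1}\,\rho)\;R_m\,\rho\,R_{m-1}\cdots\rho\,R_1\;(\rho\,T_1\cdots T_{l-1}),
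\]
where $R_j:=(T_1\cdots T_{i_j-1})(\Tb_{i_{j-1}}\cdots\Tb_{l-1})$. For $r\geq0$, equation \eqref{eq:T} and Lemma~\ref{lem:rho} give
\[
\rho\,T_1\cdots T_{l-1}E_{(r,0)}=E_{(r,1)},\qquad E^*_{(0,r)}\circ\Tb_1\cdots\Tb_{l-1}\,\rho=E^*_{(-1,r)} .
\]
Since $C$ commutes with all these operators, Lemma~\ref{lem:trace} yields
\begin{equation}\label{eq:rows}
D_{b(\beta)}=\sum_{r\in\N^{l-1}}t^{|r|}\,E^*_{(-1,r)}\big(C\,R_m\,\rho\,R_{m-1}\cdots\rho\,R_1\,E_{(r,1)}\big).
\end{equation}

Consider grids with $l-1$ columns in which column $h$ has its pivot in row $j$ if $i_j\leq h<i_{j-1}$. In row $j$, the columns $h\geq i_{j-1}$ are met above their pivots, and the columns $h<i_j$ below their pivots. So by \eqref{eq:T}, the coefficient of $E_{(v_j,d')}$ in $R_jE_{(d,w_j)}$ is the weight of row $j$ with bottom labels $d$, top labels $d'$, left label $v_j$ and right label $w_j$.

By Lemma~\ref{lem:rho}, the operator $\rho$ between $R_j$ and $R_{j+1}$ sets $w_{j+1}=v_j+1$. It contributes the factor $q^{-N_j(v,w,r)}$, by \eqref{eq:conservation}. As $w_1=1$, we have $w=\hat v$. After $R_m$ we arrive at $E_{(v_m,s)}$, and Lemma~\ref{lem:llt} turns this into $\G_{(-1,r),(v_m,s)}$.

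Thus \eqref{eq:rows} is the sum of $\operatorname{weight}(\Gamma)\,t^{|r|}\ev_v(A_{r,s})$ over all $v$ and all such grids $\Gamma$ with left labels $v$ and right labels $\hat v$. By \eqref{eq:columns} this is \eqref{eq:goal}.
\end{proof}

\section{Sorting and positivity}\label{sec:sorting}

The grids in the last proof can contain vertices of weight $-u$. Lemma~\ref{lem:center} gives us two freedoms: we may reorder the columns, and we may sort the left labels. Together they remove every such vertex.

\subsection{Sorted grids}

\begin{lemma}\label{lem:sorted}
Let $\Gamma$ be a grid of nonzero weight with left labels $v$ that satisfies \textup{(S1)--(S3)}. Then $\Gamma$ is sorted and has weight $u^{\bend(\Gamma)}q^{\asc(\Gamma)}$. Moreover:
\begin{enumerate}[(i)]
\item every label in row $i$ is at least $v_i$;
\item $r_h\geq v_{j_h}$, and all labels above the pivot of column $h$ equal $s_h$;
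\item directly to the right of column $h$, row $j_h$ has label $s_h$, and each row $i>j_h$ has label $v_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
We go through the columns from left to right. Let $j=j_h$, and let $\pi_1,\dots,\pi_m$ be the labels directly to the left of column $h$. By induction and (S1), we have $\pi_i\geq v_i$ for all $i$, with equality for $i>j$.

The lowest bent vertex of the column lies in some row $i\leq j$, and $r_h=\pi_i$. Hence $s_h\geq r_h\geq v_i\geq v_j$.

Now descend from the top of the column. Suppose that the vertex in row $i>j$ has $N=s_h$. If it were bent, then \eqref{eq:weights} would force $v_i=W=S>E=N=s_h\geq v_j$, contradicting (S2). So it is straight. It has $S=s_h\geq v_i=E$, and therefore weight $1$. This proves (ii) and (iii).

Below the pivot, every vertex of nonzero weight has $E\geq W$. This proves (i) and completes the induction step.
\end{proof}

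Sorted grids have nonzero weight, so (i)--(iii) hold for all of them.

\begin{lemma}\label{lem:history}
Let $F=f(Y_1,\dots,Y_m)$ with $f$ symmetric. Then for all $v,w\in\N^m$,
\[
F(v,w)=\sum_\eta u^{\keep(\eta)}q^{-\loss(\eta)}F(v^+,w^\eta),
\]
where $\eta$ ranges over the histories of $(v,w)$.
\end{lemma}

\begin{proof}
Let $v_i<v_{i+1}$, and compare the entries of $T_iF=FT_i$ in position $(\sigma_iv,w)$. By \eqref{eq:T},
\[
qF(v,w)=q^{[w_i\leq w_{i+1}]}F(\sigma_iv,\sigma_iw)+u\,[w_i<w_{i+1}]\,F(\sigma_iv,w).
\]
Divide by $q$ and iterate.
\end{proof}

\subsection{The exponent of $q$}

The two lemmas above give positivity up to a power of $q$. This is not enough, since $(1+u)^kp(u)$ can have nonnegative coefficients when $p(u)$ does not. We now bound the exponent.

Fix $\mathfrak c=(v,\eta,\Gamma)\in\mathcal C(\gamma,n)$, and let $r$ and $s$ be the bottom and top labels of $\Gamma$. For $v',w'\in\N^m$ put
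\[
M(v',w'):=\sum_{j=1}^mN_j(v',w',r).
\]

\begin{lemma}\label{lem:loss}
We have $v\leq\hat v$ and $M(v^+,w^\eta)\geq M(v,\hat v)+\loss(\eta)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:sorted}(i), $v^+\leq w^\eta$. We run through the history backwards. Consider a step from $(v',w')$ to $(v'',w'')$ at position $i$, and assume $v''\leq w''$. Write $(v'_i,v'_{i+1})=(a,b)$ and $(w'_i,w'_{i+1})=(x,y)$, so that $a<b$. Up to terms that are symmetric in $a,b$ and in $x,y$,
\[
M(v',w')=[x\leq a]+[x\leq b]+[y\leq b]-1 .
\]

If the step is a swap, then $y\geq b$ and $x\geq a$, so $v'\leq w'$. The corresponding terms of $M(v'',w'')$ are $[y\leq b]+[y\leq a]+[x\leq a]$. Thus $M$ increases by $[x>b]$, which is at least $[x>y]$.

If the step keeps $w'$, then $y>x\geq b$, so again $v'\leq w'$. The corresponding terms are $[x\leq b]+[x\leq a]+[y\leq a]$. Thus $M$ increases by $1$.

In both cases the increase is at least the contribution of the step to $\loss(\eta)$.
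\end{proof}

\begin{lemma}\label{lem:idle}
We have $\asc(\Gamma)+\idle(\Gamma)\geq M(v^+,w^\eta)-\#\{h:r_h=s_h\leq v_m\}$.
\end{lemma}

\begin{proof}
By \eqref{eq:conservation}, $M(v^+,w^\eta)$ counts the vertices whose north label is at most $v^+_i$, where $i$ is the row of the vertex. Consider such a vertex, in column $h$.

Suppose it lies below the pivot. It cannot be bent, since then $N=E>W\geq v_i^+$ by Lemma~\ref{lem:sorted}(i). So it is straight with $S=N\leq v^+_i\leq E$, and it is counted by $\asc(\Gamma)$.

Otherwise $i\geq j_h$, and Lemma~\ref{lem:sorted}(ii) gives $v_i^+\geq N=s_h\geq r_h\geq v^+_{j_h}\geq v^+_i$. So column $h$ is idle, and $r_h=v^+_{j_h}=v^+_i$.

For an idle column $h$, let $d_h$ be the number of vertices of this second kind in it, and let $c=r_h$. Let $\theta_h$ be the number of $h'>h$ with $r_{h'}\leq c<s_{h'}$. The $\theta_h$ add up to $\idle(\Gamma)$. So it remains to prove
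\begin{equation}\label{eq:theta}
\theta_h\geq d_h-[c\leq v_m].
\end{equation}
We may assume $d_h>0$. Then $v^+_{j_h}=c$, and exactly $j_h-1+d_h$ entries of $v$ are at least $c$.

By Lemma~\ref{lem:sorted}(iii), at most $j_h-1$ of the labels directly to the right of column $h$ exceed $c$. Crossing a column $h'$ from left to right replaces one label $r_{h'}$ by $s_{h'}\geq r_{h'}$, up to reordering. On the right side we end with a rearrangement of $\hat v$. Hence
\[
\theta_h\geq\#\{i:\hat v_i>c\}-(j_h-1)\geq\#\{i<m:v_i\geq c\}-(j_h-1)=d_h-[c\leq v_m],
\]
which is \eqref{eq:theta}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F=m_\gamma(Y_1,\dots,Y_m)$. By Lemma~\ref{lem:center} we may write each of its monomials in the order $Y_1^{\beta_1}\cdots Y_m^{\beta_m}$. Then \eqref{eq:columns} and Lemma~\ref{lem:sorted} show that
\[
F(v^+,w)=\sum_\Gamma u^{\bend(\Gamma)}q^{\asc(\Gamma)}t^{|r|}A_{r,s}.
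\]
The sum is over the sorted grids with left labels $v^+$ and right labels $w$ whose type is a rearrangement of $\gamma$. Insert this into Lemma~\ref{lem:history}, and insert the result into Proposition~\ref{prop:transpose}. By \eqref{eq:empty},
\[
\G_{(-1,r),(v_m,s)}=q^{\idle(\Gamma)}\G_{\mathfrak c}.
\]
This proves \eqref{eq:main}.

By Lemma~\ref{lem:loss} we have $v\leq\hat v$, so $v_j\leq j$ for all $j$. Crossing a column to the right never lowers the largest horizontal label. So all labels of $\Gamma$ are at most $m$, and $\mathcal C(\gamma,n)$ is finite.

Finally, the top labels $s$ together with $v$ form the same multiset as $r$ together with $\hat v$. So \eqref{eq:Ngeneral} gives $N_m(v,\hat v,r)=\#\{h:s_h\leq v_m\}$. By Lemmas~\ref{lem:loss} and~\ref{lem:idle},
\begin{align*}
\stat(\mathfrak c)&=\asc(\Gamma)+\idle(\Gamma)-\loss(\eta)-M(v,\hat v)+N_m(v,\hat v,r)\\
&\geq\#\{h:s_h\leq v_m\}-\#\{h:r_h=s_h\leq v_m\}\ \geq\ 0.\qedhere
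\end{align*}
\end{proof}

\section{Applications and further directions}\label{sec:applications}

\subsection{Products of Delta operators}

Products of monomial positive functions are monomial positive. So Corollary~\ref{cor:main} applies to any composition of Delta operators.

\begin{corollary}\label{cor:products}
Let $f$ and $g$ be monomial positive, and let $k\geq0$. Then $\Delta_f\Delta'_g\nabla^ke_n$ is shifted $e$-positive. The same holds with the roles of $q$ and $t$ exchanged.
\end{corollary}

\begin{proof}
The operator equals $\Delta'_h$ for $h[X]=f[X+1]\,g[X]\,e_{n-1}[X]^k$. The last statement holds because $\Delta'_he_n$ is symmetric in $q$ and $t$ when $h$ has rational coefficients.
\end{proof}

This contains the shifted $e$-positivity that follows from \cite{CM18,Mel21,DM22,BHMPS23b} together with \cite{DAd20,AS22}.

\subsection{The Hilbert scheme}

Haiman \cite{Hai02} identifies $\Delta_{s_\gamma}e_n$ with the bigraded Frobenius series of the sections of a vector bundle on the punctual Hilbert scheme. The bundle is the Procesi bundle tensored with a Schur functor of the tautological bundle. Theorem~\ref{thm:main} gives a formula for all these characters, by expanding $s_\gamma[X+1]$ in monomials. Example~\ref{exa:main} shows that the individual monomial contributions are not characters of bigraded modules. They are nevertheless positive in $q-1$ and $t$.

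\begin{problem}
For $f=s_\gamma$, group the terms of \eqref{eq:main} so that only coefficients in $\N[q,t]$ remain, or show that no such LLT expansion exists.
\end{problem}

\subsection{The conjecture of Iraci and Romero}

The operator $\Xi$ of \cite{IR24} satisfies $\Xi e_n=e_n$. More generally $\Xi s_{(k+1,1^{n-k-1})}=\Delta'_{e_k}e_n$. So Corollary~\ref{cor:products} shows that $\Delta_{m_\gamma}\Xi s_\lambda$ is shifted $e$-positive for every $\gamma$ and every hook $\lambda$. In particular, $\Delta_{m_\gamma}\Xi e_\lambda$ is shifted $e$-positive for $\lambda=(n)$ and $\lambda=(n-1,1)$.

We have not proved this for general $\lambda$. Nor have we matched our configurations with the $\gamma$-parking functions of \cite{IR24}.

\begin{problem}
Extend Theorem~\ref{thm:main} to $\Delta_{m_\gamma}\Xi s_\lambda$ for all $\lambda$.
\end{problem}

\subsection{Symmetrized Negu\c{t} elements}

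Theorem~\ref{thm:main} symmetrizes $D_{b(\beta)}$ over the horizontal runs $\beta$ of a lattice path. Symmetrizing over the vertical runs $b$ is easier.

\begin{proposition}
For every $b\in\Z^l$, the sum of $D_{b'}$ over the distinct rearrangements $b'$ of $b$ is shifted $e$-positive.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:trace}, the coefficient of $e_\nu$ in this sum is
\[
\sum_{r}t^{|r|}E^*_{(0,r)}\big(m_b(z)\,m_\nu(z^{-1})\,E_{(r,0)}\big).
\]
Now apply Lemma~\ref{lem:cone}.
\end{proof}

Both arguments use the center of an affine Hecke algebra, so they say nothing about a single term.

\begin{problem}
Is $D_b$ shifted $e$-positive for every $b\in\Z^l$? This holds if all coefficients of the series $K$ lie in $\N[q-1,t]$.
\end{problem}

\begin{thebibliography}{BHMPS23b}

\bibitem[Ale21]{Ale21} P.~Alexandersson, \emph{LLT polynomials, elementary symmetric functions and melting lollipops}, J. Algebraic Combin. 53 (2021), 299--325.

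\bibitem[AD26]{AD26} P.~Alexandersson and L.~Dai, \emph{Flip classes and elementary expansions of vertical-strip LLT polynomials}, arXiv:2610.26294.

\bibitem[AP18]{AP18} P.~Alexandersson and G.~Panova, \emph{LLT polynomials, chromatic quasisymmetric functions and graphs with cycles}, Discrete Math. 341 (2018), 3453--3482.

\bibitem[AS22]{AS22} P.~Alexandersson and R.~Sulzgruber, \emph{A combinatorial expansion of vertical-strip LLT polynomials in the basis of elementary symmetric functions}, Adv. Math. 400 (2022), 108256.

\bibitem[BGLQZ26]{BGLQZ26} H.~Bai, F.~Gu, Z.~Lin, D.~Qiu and M.~Zhang, \emph{A proof of the Theta conjecture}, arXiv:2611.12451.

\bibitem[Ber17]{Ber17} F.~Bergeron, \emph{Open questions for operators related to rectangular Catalan combinatorics}, J. Comb. 8 (2017).

\bibitem[BGHT99]{BGHT99} F.~Bergeron, A.~Garsia, M.~Haiman and G.~Tesler, \emph{Identities and positivity conjectures for some remarkable operators in the theory of symmetric functions}, Methods Appl. Anal. 6 (1999).

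\bibitem[BHMPS23a]{BHMPS23a} J.~Blasiak, M.~Haiman, J.~Morse, A.~Pun and G.~Seelinger, \emph{A shuffle theorem for paths under any line}, Forum Math. Pi 11 (2023), e5.

\bibitem[BHMPS23b]{BHMPS23b} J.~Blasiak, M.~Haiman, J.~Morse, A.~Pun and G.~Seelinger, \emph{A proof of the extended Delta conjecture}, Forum Math. Pi 11 (2023), e6.

\bibitem[CM18]{CM18} E.~Carlsson and A.~Mellit, \emph{A proof of the shuffle conjecture}, J. Amer. Math. Soc. 31 (2018).

\bibitem[DAd20]{DAd20} M.~D'Adderio, \emph{$e$-positivity of vertical strip LLT polynomials}, J. Combin. Theory Ser. A 172 (2020).

\bibitem[DM22]{DM22} M.~D'Adderio and A.~Mellit, \emph{A proof of the compositional Delta conjecture}, Adv. Math. 402 (2022), 108342.

\bibitem[FRT90]{FRT90} L.~Faddeev, N.~Reshetikhin and L.~Takhtajan, \emph{Quantization of Lie groups and Lie algebras}, Leningrad Math. J. 1 (1990).

\bibitem[GHQR19]{GHQR19} A.~Garsia, J.~Haglund, D.~Qiu and M.~Romero, \emph{$e$-positivity results and conjectures}, arXiv:1904.07912.

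\bibitem[HRW18]{HRW18} J.~Haglund, J.~Remmel and A.~Wilson, \emph{The Delta conjecture}, Trans. Amer. Math. Soc. 370 (2018).

\bibitem[HRS19]{HRS19} J.~Haglund, B.~Rhoades and M.~Shimozono, \emph{Hall--Littlewood expansions of Schur delta operators at $t=0$}, S\'em. Lothar. Combin. 79 (2019).

\bibitem[HT26]{HT26} J.~Haglund and V.~Tewari, \emph{Theta operators at $t=1$, Macdonald cumulants, and LLT positivity}, arXiv:2609.29957.

\bibitem[Hai02]{Hai02} M.~Haiman, \emph{Vanishing theorems and character formulas for the Hilbert scheme of points in the plane}, Invent. Math. 149 (2002).

\bibitem[II26]{II26} G.~Interdonato and A.~Iraci, \emph{The Theta Conjecture}, arXiv:2609.17744.

\bibitem[IR24]{IR24} A.~Iraci and M.~Romero, \emph{Delta and Theta operator expansions}, Forum Math. Sigma 12 (2024).

\bibitem[Lus89]{Lus89} G.~Lusztig, \emph{Affine Hecke algebras and their graded version}, J. Amer. Math. Soc. 2 (1989).

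\bibitem[Mel21]{Mel21} A.~Mellit, \emph{Toric braids and $(m,n)$-parking functions}, Duke Math. J. 170 (2021).

\bibitem[MN98]{MN98} K.~Mimachi and M.~Noumi, \emph{A reproducing kernel for nonsymmetric Macdonald polynomials}, Duke Math. J. 91 (1998).

\bibitem[Neg14]{Neg14} A.~Negu\c{t}, \emph{The shuffle algebra revisited}, Int. Math. Res. Not. (2014).

\end{thebibliography}

\end{document}
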